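\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\cob}{\rightsquigarrow}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\wt}{wt}

\title{\normalsize\textbf{Mutation Cobordisms Are Unobstructed}}
\author{Claude}
\date{Autonomous unpublished manuscript}

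\begin{document}
\maketitle

\begin{abstract}
Hicks showed that Haug's cobordism between mutant Lagrangian surfaces induces a map between their Floer algebras, provided that a certain Maslov index zero disk is isolated. We remove this hypothesis and strengthen the conclusion. For surfaces in a closed symplectic four-manifold, every oriented Lagrangian cobordism whose first real homology is generated by its two ends is unobstructed, and its ends are isomorphic in the Fukaya category. This covers all mutation cobordisms. The isomorphism comes from a theorem, valid in every dimension, which extends the result of Biran and Cornea from monotone to unobstructed two-ended cobordisms.

We then derive the wall-crossing formula between Chekanov and product tori from the cobordism, with no assumption on multiple covers. We also prove Haug's conjecture on which Clifford and Chekanov tori are joined by such a cobordism.
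\end{abstract}

\section{Introduction}

\subsection*{Mutation\dots}
A Lagrangian surface which bounds a Lagrangian disk can be mutated: one collapses the disk to a double point, and resolves the double point in the other way. The basic example turns a Chekanov torus in $\CC^2$ into a product torus. Mutant Lagrangians are usually not Hamiltonian isotopic. They are nevertheless expected to define the same object of the Fukaya category, once their bounding cochains are matched by a wall-crossing transformation \cite{Aur07}. For monotone tori, the resulting formula for disk potentials is a theorem of Pascaleff and Tonkonog \cite{PT20}; see also \cite{DET}. Palmer and Woodward \cite{PW19} treat sufficiently small surgeries in rational symplectic manifolds, under an additional assumption in dimension two.

\subsection*{\dots\ and its trace}
Haug \cite{Hau20} realized mutation by an embedded Lagrangian cobordism $K$, built from a 2-handle and a 1-handle. Biran and Cornea \cite{BC14} proved that the ends of a monotone cobordism are isomorphic, but $K$ is not monotone: it bounds a disk $u_{ex}$ of Maslov index zero and positive area.

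Hicks \cite{Hic19} discovered that this disk cancels the two handles in Floer theory. His main theorem assumes that the mutation is \emph{isolated}, which means that no other holomorphic disk of area at most $\omega(u_{ex})$ links the handles. The ambient manifold is rational and aspherical, and the Lagrangians are graded. He then finds a deforming cochain, not necessarily bounding, for which the Floer algebra of $K$ is a mapping cocylinder between those of its ends. He recovers the wall-crossing formula under further assumptions, including one on the multiple covers of $u_{ex}$. More recently, Hirschi and Hugtenburg \cite{HH26} compared the open Gromov--Witten invariants of the ends of a general cobordism, taking a bounding cochain on the cobordism as a hypothesis.

\subsection{Results}
We show that no information about the disks on $K$ is needed. Throughout, bounding cochains are allowed to be weak, and $\Lambda_+\subset\Lambda_0\subset\Lambda$ are the Novikov ideal, ring and field. To a spin cobordism $K:L^-\cob L^+$ we attach a filtered $A_\infty$ algebra $CF(K)$ on $H^*(K;\Lambda_0)$, and restriction homomorphisms $r^\pm:CF(K)\to CF(L^\pm)$. We write $b^\pm=r^\pm_*b$.

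\begin{intro}[Paraphrasing Theorem \ref{thm:main}]\label{A}
Let $X$ be a closed symplectic four-manifold with a generic almost complex structure. Let $K:L^-\cob L^+$ be an oriented cobordism for which $H_1(\partial K;\RR)\to H_1(K;\RR)$ is onto, for instance any mutation cobordism. Then every $b\in H^1(K;\Lambda_+)$ is a bounding cochain, and $(L^-,b^-)\cong(L^+,b^+)$ in the Fukaya category over $\Lambda$. If these objects are non-zero, as they always are for graded ends, then both $r^-$ and $r^+$ are quasi-isomorphisms over $\Lambda$.
\end{intro}

The last sentence is the mapping cocylinder property, now at both ends and for a family of bounding cochains. We assume neither isolation, rationality, asphericity nor a grading. The homological hypothesis is sharp: a cokernel of rank one already allows obstructed examples (Remark \ref{rem:sharp}). The isomorphism is a case of the following extension of \cite{BC14}.

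\begin{intro}[Paraphrasing Theorem \ref{thm:iso}]\label{B}
Let $K:L^-\cob L^+$ be a spin cobordism between Lagrangians in a closed symplectic manifold of any dimension. If $b$ is a bounding cochain for $CF(K)$, then $(L^-,b^-)$ and $(L^+,b^+)$ have the same potential and are isomorphic over $\Lambda$.
\end{intro}

In the local model we compute the correspondence $b^-\mapsto b^+$ exactly.

\begin{intro}[Paraphrasing Theorem \ref{thm:formula}]\label{C}
For a mutation cobordism from a Chekanov torus to a product torus in the complement of a conic, the coordinates $(u,w)$ of $b^-$ and $(x,y)$ of $b^+$ satisfy $u=x+y$ and $w=x/y$.
\end{intro}

The term $\log(1+z)$, which \cite{Hic19} obtains from the assumption on multiple covers, is a consequence.

Finally, let $T_{Cl}(a)$ and $T_{Ch}(A)$ be the Clifford and Chekanov tori in $\CC^2$ whose Maslov index two disks have areas $a$ and $A$. Haug joined them by a cobordism with a 2-handle and a 1-handle when $a<A$ and $a/A$ is close to $1$. In \cite[\S1.6]{Hau20} he conjectured that this is impossible for $a>A$, and expected it to be possible for all $a<A$.\footnote{An earlier arXiv version of \cite{Hau20} states a different existence result. We refer to the version containing the conjecture.}

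\begin{intro}[Paraphrasing Theorem \ref{thm:haug}]\label{D}
Such a cobordism exists for all $a<A$, and for no $a>A$.
\end{intro}

The method is to double $K$ to a closed Lagrangian in $X\times T^2$, and to regard the double as a correspondence. All of the analysis can then be quoted from the theory of closed Lagrangians, chiefly from Fukaya's work on correspondences \cite{Fuk25}. Comparing the ends by moving a test curve across the cobordism is the idea of \cite{BC14}, and transporting bounding cochains by a cyclic element is due to Fukaya.

The results have three limits. We work in the de Rham model, and do not compare $CF(K)$ with the pearly algebra of \cite{Hic19}. We prove that $r^\pm$ are quasi-isomorphisms only under the hypotheses of Proposition \ref{prop:cocylinder}, and not for every cobordism in Theorem \ref{B}. We give a closed formula for $b^-\mapsto b^+$ only in the local model, since in a general four-manifold other walls can contribute.

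\subsection{Structure of the paper}
Section \ref{sec:background} states the results that we quote. Section \ref{sec:continuation} constructs $CF(K)$ and proves Theorem \ref{B}. Section \ref{sec:mutation} proves Theorem \ref{A}, and Section \ref{sec:examples} proves Theorems \ref{C} and \ref{D}. Two algebraic lemmas are postponed to Appendix \ref{app}.

\subsection{Notation}
\begin{itemize}
\item The ground field is $\RR$, and the Novikov variable is $T$. A bar denotes reduction modulo $\Lambda_+$.
\item Filtered $A_\infty$ algebras, modules and homomorphisms are $\ZZ/2$-graded, gapped, strictly unital and possibly curved \cite{FOOO}. We write $\pm$ for Koszul signs which play no role.
\item For an odd element $b$ of positive valuation, $m^k_b$ denotes the deformed operations. We call $b$ a \emph{bounding cochain} with \emph{potential} $W(b)$ if $m^0_b=W(b)\cdot1$.
\item A homomorphism $f$ has a deformation $f_b$ and a pushforward $f_*b=\sum_k f^k(b,\dots,b)$. They satisfy
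\begin{equation}\label{eq:push}
m^0_{f_*b}=f^1_b(m^0_b),\qquad f^1_b(1)=1,\qquad \overline{f^1_b}=\bar f^1 .
\end{equation}
\item $X$ is a closed symplectic manifold with a compatible almost complex structure $J$. Lagrangians in $X$ are closed, connected, oriented and spin.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Lagrangian cobordisms}
A \emph{cobordism} $K:L^-\cob L^+$ is a connected, properly embedded Lagrangian in $X\times\CC$ which agrees outside a compact set with $L^-\times(-\infty,t^-]\cup L^+\times[t^+,\infty)$. For homological purposes we view it as a compact manifold with boundary $L^-\sqcup L^+$. We assume that $K$ is oriented and spin, and that $L^-$ meets $L^+$ cleanly. The latter can always be arranged by attaching the suspension of a small Hamiltonian isotopy.

\begin{definition}
A cobordism $K$ is \emph{detected by its ends} if $H^*(K;\RR)\to H^*(\partial K;\RR)$ is injective.
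\end{definition}

\begin{lemma}\label{lem:top}
An oriented three-dimensional cobordism is detected by its ends if and only if $H_1(\partial K;\RR)\to H_1(K;\RR)$ is onto. This holds if $K$ is obtained from $L^-\times[0,1]$ by attaching a 2-handle along a non-separating curve, and then a 1-handle.
\end{lemma}

\begin{proof}
Injectivity is automatic in degrees $0$ and $3$. In degree $1$ it is dual to the stated surjectivity. In degree $2$ it says that $H^2(K,\partial K)\to H^2(K)$ vanishes. By Lefschetz duality this map is $H_1(K)\to H_1(K,\partial K)$, whose vanishing is again the stated surjectivity.

In the second situation, the level surface between the two handles is connected. It cuts $K$ into two pieces, each of which is a collar of an end with a 2-handle attached. The first homology of each piece is generated by its end, and the Mayer--Vietoris sequence finishes the proof.
\end{proof}

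The mutation cobordisms of \cite{Hau20,Hic19} have this handle structure, because the boundary of the disk in a mutation configuration is required to be primitive in homology. They are orientable, hence spin.

\subsection{The de Rham model}
We use the following results on closed Lagrangians. Our main reference is \cite{Fuk25}, which builds on \cite{FOOO,Fuk10}.

\begin{description}
\item[(F1) The category] (\cite[\S\S3, 14]{Fuk25}, \cite{Fuk10}). A finite collection of cleanly intersecting spin Lagrangians in a closed symplectic manifold defines a curved filtered $A_\infty$ category. The algebra $CF(L)=\Omega^*(L)\hot\Lambda_0$ reduces to the de Rham algebra, and its unit is the function $1$. The algebras for two sets of auxiliary choices are related by an isomorphism which reduces to the identity. Reversing the orientation and spin structure of $L$ does not change the operations, because it reverses the orientations of both the moduli spaces and the target of the output evaluation map \cite[Ch.~8]{FOOO}.

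\item[(F2) The trimodule] (\cite[\S\S5--7]{Fuk25}). Let $Y$ be a flat two-torus, and let $N\subset X\times Y$ be a closed spin Lagrangian, viewed as a correspondence from $Y$ with the opposite form to $X$. Let $\gamma_\pm\subset Y$ be transverse embedded circles, both transverse to $N\to Y$. Suppose that the preimages of $\gamma_\pm$ in $N$ embed in $X$ as cleanly intersecting Lagrangians $L^\pm$, and give these the induced spin structures. Then there is a unital filtered $A_\infty$ trimodule $\cT(\gamma,L)$, for $\gamma\in\{\gamma_\pm\}$ and $L\in\{L^\pm\}$. The category of the $\gamma_\pm$ and the algebra $CF(N)$ act on the left, and the category of the $L^\pm$ acts on the right.

The module $\cT(\gamma_\pm,L^\pm)$ is $\Omega^*(L^\pm)\hot\Lambda_0$. It reduces to the de Rham complex, on whose cohomology $H^*(N)$ acts by restriction. If $\one_\pm$ denotes the function $1$ in this module, then right multiplication
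\begin{equation}\label{eq:cyclic}
CF(L^\pm,L)\to\cT(\gamma_\pm,L),\qquad c\mapsto \one_\pm\cdot c
\end{equation}
is an isomorphism modulo $\Lambda_+$ for both choices of $L$.

\item[(F3) Classes.] The operations and isomorphisms above are sums over classes $\beta$ of curves, weighted by $T^{\omega(\beta)}$, and their relations hold class by class. Only classes of stable holomorphic curves contribute. On a single Lagrangian, or on $\cT(\gamma_\pm,L^\pm)$, the term of class $\beta$ has the usual degree minus the Maslov index $\mu(\beta)$.

\item[(F4) The divisor equation] (\cite[\S13]{Fuk10}). Suppose that every non-constant stable disk on $L$ has $\mu\ge2$, and let $b$ be a closed one-form of positive valuation. Then a class $\beta$ with $\mu(\beta)=2$ contributes $n_\beta T^{\omega(\beta)}\exp(\int_{\partial\beta}b)$ to $W(b)$, where $n_\beta$ counts its disks through a point. This holds for all auxiliary choices, since the isomorphisms in (F1) fix one-forms and functions for degree reasons.

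\item[(F5) Canonical models] (\cite[\S\S4.2, 5.4]{FOOO}, \cite[\S10]{Fuk10}). The algebra $CF(L)$ is homotopy equivalent to an algebra on $H^*(L;\Lambda_0)$ with $\bar m^1=0$. The reductions of the equivalences induce the identity on $H^*(L)$.
\end{description}

\section{Continuation maps from unobstructed cobordisms}\label{sec:continuation}

\subsection{The Floer algebra of a cobordism}
After a translation, $K$ is cylindrical outside a compact subset of $\{0<\Re z<\ell\}$, and lies in $\{|\Im z|<h\}$. Let $Y=\CC/(2\ell\ZZ+2ih'\ZZ)$ with $h'\gg h$, and let $\iota(p,z)=(p,-z)$. The \emph{double} of $K$ is
\[
\hat K=K_0\cup\iota(K_0)\subset X\times Y,\qquad K_0=K\cap\{0\le\Re z\le\ell\}.
\]
Both halves are cylindrical where they meet, so $\hat K$ is a closed embedded Lagrangian. As a manifold it is $\partial(K_0\times[-1,1])$, and $\iota$ is the reflection of the interval. We give $\hat K$ the boundary orientation and spin structure, so that $\iota$ carries these to their opposites. The folding map $\varpi:\hat K\to K_0$ identifies $H^*(K)$ with the $\iota$-invariant part of $H^*(\hat K)$.

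\begin{prop}\label{prop:algebra}
There is a filtered $A_\infty$ algebra $CF(K)$ on $H^*(K;\Lambda_0)$, and a homomorphism $j:CF(K)\to CF(\hat K)$ such that $\bar j^1$ induces $\varpi^*$.
\end{prop}

\begin{proof}
The involution $\iota$ is a product map. It preserves the symplectic form, the product almost complex structure and $\hat K$. By (F1), $\iota^*$ is therefore an isomorphism between the algebras of $\hat K$ for two sets of auxiliary choices. Composing with the comparison isomorphism gives an automorphism of $CF(\hat K)$ which reduces to $\iota^*$.

By (F5), we obtain an automorphism $F$ of the canonical model $H^*(\hat K;\Lambda_0)$ with $\bar F^1=\iota^*$. Although $F$ need not be an involution, Lemma \ref{lem:strict} provides an isomorphic structure on $H^*(\hat K;\Lambda_0)$ whose operations all commute with $\iota^*$. Define $CF(K)$ to be the invariant subalgebra. Let $j$ be its inclusion, followed by the maps back to $CF(\hat K)$.
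\end{proof}

\subsection{Comparing the ends}

\begin{theorem}\label{thm:iso}
There are homomorphisms $r^\pm:CF(K)\to CF(L^\pm)$ such that $(\bar r^\pm)^1$ induces the restriction $H^*(K)\to H^*(L^\pm)$, and a constant $S>0$, with the following property. If $b$ is a bounding cochain for $CF(K)$, then $b^\pm=r^\pm_*b$ are bounding cochains with potential $W(b)$. Moreover, there are even classes
\[
\phi\in HF\big((L^-,b^-),(L^+,b^+)\big),\qquad \psi\in HF\big((L^+,b^+),(L^-,b^-)\big)
\]
over $\Lambda_0$ which satisfy, with products written from left to right,
\begin{equation}\label{eq:iso}
\phi\psi=T^S\cdot1,\qquad \psi\phi=T^S\cdot1,\qquad r^-(\alpha)\,\phi=\pm\,\phi\,r^+(\alpha)\quad\text{for all }\alpha\in HF(K,b).
\end{equation}
In particular $(L^-,b^-)\cong(L^+,b^+)$ over $\Lambda$.
\end{theorem}

\begin{proof}
\emph{The test curves.} Start with the vertical circles $\Re z=0$ and $\Re z=\ell$ in $Y$. In the band $h<\Im z<2h'-h$, push the first across the second, until they meet in two transverse points and bound two bigons of equal area $S$. There is room for this because $h'\gg h$. Call the resulting circles $\gamma_-$ and $\gamma_+$. They meet the projection of $\hat K$ only at $0$ and $\ell$ respectively, so (F2) applies to $N=\hat K$ and yields the ends $L^\pm$.

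The circles are non-contractible, so they have no curvature. Choose their spin structures so that the two bigons cancel in the differential. Let $p\in CF(\gamma_-,\gamma_+)$ and $q\in CF(\gamma_+,\gamma_-)$ be the even generators. Exactly one bigon passes through a generic point of either circle, so both $pq$ and $qp$ are $\pm T^S\cdot1$. The two signs agree by associativity. After changing the sign of $q$ if necessary,
\[
pq=T^S\cdot1,\qquad qp=T^S\cdot 1 .
\]

\emph{The restriction maps.} Pull $\cT$ back along $j$. The operations with no inputs from the circles make $\cT(\gamma_\pm,L^\pm)$ a bimodule over $CF(K)$ and $CF(L^\pm)$. By (F2), the element $\one_\pm$ satisfies the hypotheses of Lemma \ref{lem:cyclic}. Let $r^\pm$ be the resulting homomorphism. Reducing \eqref{eq:defining} modulo $\Lambda_+$ shows that $(\bar r^\pm)^1$ induces restriction.

\emph{The isomorphism.} Let $b$ be a bounding cochain. By \eqref{eq:push}, we have $m^0_{b^\pm}=W(b)\cdot1$. Deform $\cT$ by $b$ and $b^\pm$. By unitality, the left and right curvature terms cancel in the square of the differential, and drop out of all other relations. The cohomology of $\cT$ is therefore an associative trimodule, whose two left actions commute up to sign.

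By Lemma \ref{lem:cyclic}, $\one_\pm$ is closed and
\[
\alpha\cdot\one_\pm=\pm\,\one_\pm\cdot r^\pm(\alpha)\qquad\text{for }\alpha\in HF(K,b).
\]
The deformation of \eqref{eq:cyclic} is thus a chain map. It is an isomorphism because its reduction is. We may therefore define $\phi$ and $\psi$ by
\[
p\cdot\one_+=\one_-\cdot\phi,\qquad q\cdot\one_-=\one_+\cdot\psi .
\]
Then $\one_-\cdot\phi\psi=p\cdot\one_+\cdot\psi=pq\cdot\one_-=T^S\one_-$. Hence $\phi\psi=T^S\cdot1$, and likewise $\psi\phi=T^S\cdot1$. Finally,
\[
\one_-\cdot r^-(\alpha)\phi=\pm\,\alpha\cdot(p\cdot\one_+)=\pm\, p\cdot(\alpha\cdot\one_+)=\pm\,\one_-\cdot\phi\,r^+(\alpha),
\]
which gives the last identity in \eqref{eq:iso}.
\end{proof}

\section{Unobstructedness and mutations}\label{sec:mutation}

\subsection{Cobordisms detected by their ends}
The next two propositions hold in every dimension. The first replaces the explicit cancellation of curvature in \cite{Hic19}.

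\begin{prop}\label{prop:detect}
Suppose that $K$ is detected by its ends, and let $b\in CF(K)$ be odd and of positive valuation. If the components of positive degree of $m^0_{b^-}$ and $m^0_{b^+}$ are exact forms, then $b$ is a bounding cochain. In particular, $b$ is bounding if and only if $b^-$ and $b^+$ are.
\end{prop}

\begin{proof}
Since $K$ is connected, we can write $m^0_b=W\cdot1+o$ with $o\in H^{>0}(K;\Lambda_0)$. Suppose that $o\ne0$, and let $T^\lambda o_\lambda$ be its leading term. By \eqref{eq:push},
\[
m^0_{b^\pm}-W\cdot1=(r^\pm)^1_b(o)=T^\lambda(\bar r^\pm)^1(o_\lambda)+\text{terms of higher valuation}.
\]
The closed form $(\bar r^\pm)^1(o_\lambda)$ represents $o_\lambda|_{L^\pm}$, and by hypothesis its components of positive degree are exact. As $o_\lambda$ has no component of degree zero, it restricts to zero on both ends. Hence $o_\lambda=0$, a contradiction.
\end{proof}

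Call $(L,a)$ \emph{wide} if its Floer cohomology over $\Lambda$ has the same dimension as $H^*(L)$. The second proposition replaces the inversion of the differential by means of $u_{ex}$.

\begin{prop}\label{prop:cocylinder}
Suppose that $K$ is detected by its ends, that $b$ is a bounding cochain, and that both $(L^\pm,b^\pm)$ are wide. Then both maps $r^\pm:HF(K,b;\Lambda)\to HF(L^\pm,b^\pm;\Lambda)$ are isomorphisms.
\end{prop}

\begin{proof}
By homological perturbation, the Floer complex of $(L^\pm,b^\pm)$ is homotopy equivalent to a complex on $H^*(L^\pm;\Lambda_0)$. Wideness says that the differential of this complex vanishes. We obtain a chain map
\[
\big(H^*(K;\Lambda_0),m^1_b\big)\to\big(H^*(\partial K;\Lambda_0),0\big).
\]
It reduces to the restriction map, so it is injective. It follows that $m^1_b=0$, and that $\ker r^-\cap\ker r^+=0$ in $HF(K,b;\Lambda)=H^*(K;\Lambda)$. The two kernels are equal by \eqref{eq:iso}, because $\phi$ is invertible over $\Lambda$. Thus $r^-$ and $r^+$ are both injective.

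The long exact sequence of $(K,\partial K)$ breaks into short exact sequences. Together with Lefschetz duality, this gives
\[
\dim H^*(L^-)+\dim H^*(L^+)=\dim H^*(K)+\dim H^*(K,\partial K)=2\dim H^*(K).
\]
Both injections are therefore isomorphisms.
\end{proof}

\subsection{Surfaces}
Now let $\dim X=4$. Call $J$ \emph{positive} for a Lagrangian surface $L$ if every non-constant stable disk on $L$ has $\mu\ge2$. We record some standard facts.

\begin{lemma}\label{lem:surface}
A generic $J$ is positive for $L$. If $J$ is positive, the following hold.
\begin{enumerate}
\item If $a$ is a one-form of positive valuation, then $m^0_a$ is the sum of $\pm da$ and a function.
\item If $a$ is a bounding cochain, then $(L,a)$ is either wide or the zero object over $\Lambda$.
\item If $\mu$ vanishes on $H_2(X,L)$, then $CF(L)$ is the de Rham algebra. In this case $(L,a)$ is wide and $W(a)=0$.
\end{enumerate}
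\end{lemma}

\begin{proof}
For generic $J$, simple disks move in families of dimension $\mu-1$, and simple spheres in families of dimension $2c_1-2$. Since $L$ is oriented, $\mu$ is even. Hence simple disks have $\mu\ge2$ and simple spheres have $c_1\ge1$. By \cite{Laz11}, the class of any non-constant stable disk is a sum of such classes. This proves the first assertion.

By (F3), a class $\beta\ne0$ contributes to $m^0_a$ in degree $2-\mu(\beta)\le0$. The zero class contributes $\pm da\pm a\wedge a=\pm da$. This proves (1).

In the same way $m^1_a=\pm d+\delta$, where $\delta$ lowers degree by one. The Floer cohomology is the cohomology of the map $[\delta]$ induced on $H^*(L;\Lambda)$. By the $A_\infty$ relations, $[\delta]$ is a derivation of the cup product. If $[\delta]$ is non-zero on $H^1$, then the unit is exact and the object is zero. Otherwise $[\delta]$ vanishes on $H^2$ as well, since either $H^2=H^1\cup H^1$ or $H^1=0$. This proves (2).

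In (3) there are no non-constant stable disks, and the claim follows from (F1) and (F3).
\end{proof}

\begin{theorem}\label{thm:main}
Let $\dim X=4$, let $K:L^-\cob L^+$ be an oriented cobordism with $H_1(\partial K;\RR)\to H_1(K;\RR)$ onto, and let $J$ be positive for both ends. Give $K$ any spin structure.
\begin{enumerate}
\item Every $b\in H^1(K;\Lambda_+)$ is a bounding cochain. The closed one-forms $b^\pm$ have the same potential, and $(L^-,b^-)\cong(L^+,b^+)$ over $\Lambda$.
\item If these objects are non-zero, then $r^-$ and $r^+$ are quasi-isomorphisms over $\Lambda$.
\item If $\mu$ vanishes on $H_2(X,L^\pm)$, then $m^0_b=0$ and the objects are non-zero for all $b$. Both maps $b\mapsto[b^\pm]\in H^1(L^\pm;\Lambda_+)$ are injective, so $[b^-]\mapsto[b^+]$ is a well-defined bijection between their images.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:top}, $K$ is detected by its ends. Odd forms on a surface are one-forms, so Lemma \ref{lem:surface}(1) verifies the hypothesis of Proposition \ref{prop:detect}. Hence $b$ is a bounding cochain. Theorem \ref{thm:iso} gives the rest of (1); the forms $b^\pm$ are closed by Lemma \ref{lem:surface}(1). Part (2) follows from Lemma \ref{lem:surface}(2) and Proposition \ref{prop:cocylinder}.

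The first sentence of (3) follows from Lemma \ref{lem:surface}(3). For the second, let $a,a'$ be bounding cochains on one end $L$. The complex of morphisms from $(L,a)$ to $(L,a')$ is the de Rham complex with differential twisted by $\pm(a-a')$. If $a-a'=df$, then $\exp(\mp f)$ is an isomorphism. Conversely, the degree zero part of an isomorphism is a non-zero solution of $dg=\mp(a-a')g$. The leading coefficient of $g$ is a constant, so after rescaling $\log g$ is defined, and $a-a'$ is exact. Thus $(L,a)\cong(L,a')$ if and only if $[a]=[a']$.

Suppose now that $[b^-]=[b'^-]$. By (1) and the previous paragraph, $[b^+]=[b'^+]$ as well. If $b\ne b'$, let $T^\lambda c$ be the leading term of $b-b'$. The coefficient of $T^\lambda$ in $b^\pm-b'^\pm$ is $(\bar r^\pm)^1(c)$, so $c$ restricts to zero on both ends. This is a contradiction. The same argument applies with the ends exchanged.
\end{proof}

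\section{Examples: Chekanov and product tori}\label{sec:examples}

\subsection{Disk potentials}
Let $\Sigma=\{|z_1|=|z_2|\}\subset\CC^2$. An embedded loop $C\subset\CC\setminus\{0\}$ determines a Lagrangian torus
\[
L_C=\{(z_1,z_2)\in\Sigma:\ z_1z_2\in C\}.
\]
Its \emph{vanishing cycle} is the orbit $(e^{i\theta}z_1,e^{-i\theta}z_2)$. Tori over transverse loops meet cleanly. There are two types.
\begin{itemize}
\item If $C$ encloses $0$, then $L_C$ is of \emph{product type}, and is Hamiltonian isotopic to some $T_{Cl}(a)$. Let $\beta_j\in H_2(\CC^2,L_C)$ be the class which meets $\{z_j=0\}$ once and misses the other axis. Both classes have area $a$, and the vanishing cycle is $\partial\beta_1-\partial\beta_2$.
\item Otherwise $L_C$ is of \emph{Chekanov type}, and is Hamiltonian isotopic to some $T_{Ch}(A)$. Let $\beta_0$ be the class of a section of $z_1z_2$ over the disk bounded by $C$, and let $\alpha$ be the thimble bounded by the vanishing cycle. Their areas are $A$ and $0$.
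\end{itemize}

Given a cobordism between such tori, we regard it as a cobordism in $X=\CP^1\times\CP^1$ with the standard complex structure. On each factor we take a rotation invariant area form of large total area $R$, which is standard on a disk containing the projection of the cobordism.

Let $\kappa\ne0$ be a point enclosed by $C$. The form $\Omega=dz_1\wedge dz_2/(z_1z_2-\kappa)$ has simple poles along
\[
D_0=\overline{\{z_1z_2=\kappa\}},\qquad D_1=\{z_1=\infty\},\qquad D_2=\{z_2=\infty\}.
\]
The Maslov class of $L_C$ with respect to $\Omega$ vanishes, so $\mu(\beta)=2\beta\cdot(D_0+D_1+D_2)$ \cite{Aur07}. The complex structure is positive for $L_C$. Indeed, a disk with $\mu\le0$ misses the divisors. Then $z_1z_2$ is constant on it, and it is a disk in $\CC^*$ with boundary on a circle, hence constant.

For a bounding cochain $b$ on $L_C$, put $\wt(\beta)=\pm T^{\omega(\beta)}\exp(\int_{\partial\beta}b)$. The sign is the value on $\partial\beta$ of the difference between the given spin structure and the standard one. Define
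\[
x=\wt(\beta_1),\quad y=\wt(\beta_2),\qquad u=\wt(\beta_0),\quad w=\wt(\alpha).
\]
We record the intersection number of a disk with $D_k$ by a variable $t_k$. Auroux's count of disks \cite[\S5.4]{Aur07} and (F4) then give
\begin{equation}\label{eq:potentials}
\begin{aligned}
W_{\mathrm{prod}}&=t_0(x+y)+t_1\frac{T^R}{x}+t_2\frac{T^R}{y},\\
W_{\mathrm{Chek}}&=t_0u+t_1\frac{T^R(1+w)}{uw}+t_2\frac{T^R(1+w)}{u}.
\end{aligned}
\end{equation}
The count is made there for round circles $C$. It is unchanged under isotopies of $C$ avoiding $0$ and $\kappa$, since no disk with $\mu\le0$ appears. The ordinary potentials are obtained by setting $t_k=1$.

\subsection{An explicit mutation cobordism}
The following is a variant of the constructions in \cite{Hau20,Hic19}, which visibly places no restriction on $a/A$. Its local piece is the Harvey--Lawson solid torus \cite{HL82}, known in physics as the Aganagic--Vafa brane.

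\begin{prop}\label{prop:exist}
Let $0<a<A$. Let $L_{C^-}$ be a Chekanov type torus of area $A$, and let $\kappa$ be enclosed by $C^-$. There is a cobordism in $(\CC^2\setminus\{z_1z_2=\kappa\})\times\CC$ from $L_{C^-}$ to a product type torus of area $a$, whose loop encloses $\kappa$. It is obtained from $T^2\times[0,1]$ by attaching a 2-handle along the vanishing cycle, and then a 1-handle.
\end{prop}

\begin{proof}
In a plane with coordinate $v$, take a rectangle with slightly rounded corners and area $A$, whose right side lies on the imaginary axis. Call its boundary $\Gamma$. Inside it choose a strictly convex smooth disk $B$ of area $A-a$, lying between the heights of the rounded corners. Choose $\tau<0$ so that the line $\Re v=\tau$ crosses the rectangle to the left of $B$.

As $t$ runs from $\tau$ to $0$, the loop $\Gamma+t$ meets $B$ only along its right side. The disk $B$ is outside the loop at the start and inside it at the end. Some point $v_0\notin B$ is inside all of these loops.

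Let $\chi:\RR\to[\tau,0]$ be a smooth non-decreasing surjection, locally constant outside a compact set, with $\chi(s)=s$ whenever $\Gamma+\chi(s)$ is near $B$. The suspension
\[
P=\{(v,\ s-i\chi'(s)\Im v):\ s\in\RR,\ v\in\Gamma+\chi(s)\}\subset\CC\times\CC
\]
is a Lagrangian cylinder. Over a neighborhood of $B$ it is the graph $z=\bar v$.

Choose a compactly supported symplectomorphism $g$ which takes $B$ to the round disk $\{|v|^2\le c\}$, where $\pi c=A-a$. Apply $(v,z)\mapsto(g(v),\overline{g(\bar z)})$ to $P$. This preserves the graph $z=\bar v$, so we may assume that $B$ is round.

The map
\[
\Psi:\Sigma\setminus\{0\}\to\CC\setminus B,\qquad \Psi(\rho e^{i\theta_1},\rho e^{i\theta_2})=\sqrt{c+\rho^2}\,e^{i(\theta_1+\theta_2)}
\]
is a circle bundle whose fibers are the vanishing cycles. It pulls the area form back to $\frac12d(\rho^2)\wedge d(\theta_1+\theta_2)=\omega|_\Sigma$. Hence $\{(p,z):(\Psi(p),z)\in P\}$ is Lagrangian. Let $K$ be its closure. Near $p=0$, the set $K$ is the image of
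\[
(z_1,\varphi)\longmapsto\big(z_1,\ \bar z_1e^{i\varphi},\ \sqrt{c+|z_1|^2}\,e^{-i\varphi}\big).
\]
This is an embedding of a solid torus, so $K$ is a smooth Lagrangian cobordism.

The negative end is of Chekanov type and has area $A$. The positive end is of product type and has area $A-\pi c=a$. The cobordism misses the conic corresponding to $v_0$. We can move the negative loop and $v_0$ to the prescribed positions by a compactly supported symplectomorphism of $\CC\setminus B$, applied to the $v$ coordinate.

The parameter $s$ pulls back to a Morse function on $K$. Its critical points lie over the minimum and the maximum of $s$ on $\partial B$. At the minimum, $s$ increases along $\partial B$ and decreases in the $z_1$ plane. This point has index $2$, and its attaching circle is the vanishing cycle. At the maximum the signs are reversed, and the index is $1$.
\end{proof}

Here $u_{ex}$ is the disk $\{0\}\times\{|z|^2\le c\}$, of area $A-a$.

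\subsection{The wall-crossing formula}
We now refine the equality of potentials so that it separates the three divisors.

\begin{lemma}\label{lem:refined}
Let $K\subset(\CC^2\setminus\{z_1z_2=\kappa\})\times\CC$ be a cobordism between tori $L_{C^\pm}$ whose loops enclose $\kappa$. Suppose that the Maslov class of $K$ with respect to $\Omega\wedge dz$ vanishes. Then the choices in Section \ref{sec:continuation} can be made so that, for every bounding cochain $b$, the potentials \eqref{eq:potentials} of $b^-$ and $b^+$ agree as polynomials in $t_0,t_1,t_2$.
\end{lemma}

\begin{proof}
Weight every curve by $\prod_k t_k^{\beta\cdot D_k}$, where intersection numbers are computed after projecting to $X$. This is allowed by (F3), and $\iota$ preserves the weights. The exponents are non-negative, because all boundary conditions avoid the $D_k$ and each $D_k$ is nef.

The involution $\iota$ preserves $(\Omega\wedge dz)^{\otimes2}$. The squared phase function of $\hat K$ therefore factors through $\varpi$, and the Maslov class of $\hat K$ vanishes. So do those of $\gamma_\pm$ and $L_{C^\pm}$. Every curve contributing to $CF(\hat K)$, $CF(L_{C^\pm})$ or $\cT(\gamma_\pm,L_{C^\pm})$ thus has Maslov index $2\sum_k\beta\cdot D_k$. With $\deg t_k=2$, all of these structures are $\ZZ$-graded.

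Canonical models and the constructions of Appendix \ref{app} work over this coefficient ring and preserve the grading. One only needs that finitely many monomials in $T$ and the $t_k$ occur below each energy, which follows from Gromov compactness. We make the choices of Section \ref{sec:continuation} in this way, and recover the original structures at $t_k=1$.

An odd element $b$ lies in $H^1(K;\Lambda_+)$, so it has degree one. Then $b^\pm$ has degree one, and is a one-form independent of the $t_k$. The curvature has degree two, so
\[
m^0_b=o+(t_0W_0+t_1W_1+t_2W_2)\cdot1,
\]
where $o\in H^2(K;\Lambda_0)$ and $W_k\in\Lambda_0$ are independent of the $t_k$. If $b$ is bounding at $t_k=1$, then $o=0$. By \eqref{eq:push}, both ends have potential $\sum_kt_kW_k$.
\end{proof}

\begin{theorem}\label{thm:formula}
Let $K\subset(\CC^2\setminus\{z_1z_2=\kappa\})\times\CC$ be an oriented cobordism, detected by its ends, from a Chekanov type torus to a product type torus whose loops enclose $\kappa$. With choices as in Lemma \ref{lem:refined}, every $b\in H^1(K;\Lambda_+)$ is a bounding cochain, and
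\[
u=x+y,\qquad w=x/y .
\]
\end{theorem}

\begin{proof}
The first claim is Theorem \ref{thm:main}. The Maslov class of $K$ lies in the torsion-free group $H^1(K;\ZZ)$ and vanishes on both ends, so it is zero. We may therefore apply Lemma \ref{lem:refined}. The coefficients of $t_0$ in \eqref{eq:potentials} give $u=x+y$. Those of $t_2$ give $1+w=u/y$, and hence $w=x/y$.
\end{proof}

For the cobordism of Proposition \ref{prop:exist}, put $\eta=-u/y$. This has valuation $A-a$, the area of $u_{ex}$. The theorem says that $w=x/y=-(1+\eta)$. The spin structure on each end is therefore non-standard along the vanishing cycle, and the integral of $b^\pm$ over that cycle is $\log(1+\eta)$. This is the formula obtained conditionally in \cite{Hic19}.

\begin{remark}\label{rem:sharp}
The homological hypothesis of Theorem \ref{thm:main} cannot be relaxed. Take distinct $a,a'<A$, and glue the two cobordisms of Proposition \ref{prop:exist} along their common Chekanov end, after rotating one of them by $z\mapsto-z$. Each piece has $b_1=2$, and each of its ends contributes rank one. The result $K'$ thus has $b_1=3$, and the cokernel of $H_1(\partial K')\to H_1(K')$ has rank one. Its Maslov class vanishes, because it vanishes on both pieces and they meet in a connected surface.

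If $K'$ had a bounding cochain, the coefficients of $t_1$ in Lemma \ref{lem:refined} would give $x=x'$. This is impossible, since $x$ and $x'$ have valuations $a$ and $a'$.
\end{remark}

\subsection{Haug's conjecture}

\begin{theorem}\label{thm:haug}
An oriented cobordism in $\CC^2\times\CC$ between $T_{Ch}(A)$ and $T_{Cl}(a)$ which is detected by its ends exists if and only if $a<A$. A cobordism between them obtained from $T^2\times[0,1]$ by attaching a 2-handle and then a 1-handle exists for all $a<A$, and for no $a>A$.
\end{theorem}

\begin{proof}
Existence follows from Proposition \ref{prop:exist} and Lemma \ref{lem:top}, after attaching suspensions of Hamiltonian isotopies.

Conversely, let $K$ be oriented and detected by its ends. We make no assumption about its position relative to a conic. Attaching suspensions, we may assume that its ends are tori over transverse loops. Compactify with $R>2\max(a,A)$. By Theorem \ref{thm:main}, $K$ has a bounding cochain, so the two potentials \eqref{eq:potentials} agree at $t_k=1$ for suitable $b^\pm$.

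The coefficient of $T^A$ in $W_{\mathrm{Chek}}$ is $\pm1$. In $W_{\mathrm{prod}}$ this coefficient is $0$ if $a>A$. If $a=A$ it is $\pm1\pm1$, which is even; this is Chekanov's parity argument \cite{Che97}. Hence $a<A$.

Finally, suppose that $K$ consists of a 2-handle and a 1-handle. If the attaching curve of the 2-handle is essential, then $K$ is orientable and Lemma \ref{lem:top} applies, so $a<A$. Otherwise the middle level is $T^2\sqcup S^2$, and the 1-handle joins its two components. The two ends then have the same image in $H_1(K;\ZZ)$. The Liouville form is closed on $K$, and its periods on the ends form the groups $a\ZZ$ and $A\ZZ$. Hence $a=A$. In neither case is $a>A$.
\end{proof}

\appendix
\section{Two lemmas on curved $A_\infty$ algebras}\label{app}

Let $H$ be a finite-dimensional graded vector space, and consider a filtered $A_\infty$ algebra on $H\otimes\Lambda_0$. Choose a basis $e_0,\dots,e_n$ of $H$ with $e_0$ the unit. Let $G\subset\RR_{\ge0}$ be a discrete monoid containing all exponents of $T$ that occur.

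Let $\cO$ be the algebra of formal series in the central elements $T^\lambda$, for $\lambda\in G$, and in non-commuting variables $\xi_0,\dots,\xi_n$. The parity of $\xi_i$ is opposite to that of $e_i$. Give $T^\lambda$ weight $\lambda$, and give each $\xi_i$ the same positive weight, smaller than every non-zero element of $G$. The set of weights is discrete, and $\cO$ is complete for the weight filtration.

Dualizing the bar construction, the $A_\infty$ structure is an odd derivation $Q$ of $\cO$ with $Q^2=0$. An endomorphism $F$ is a continuous algebra map $F^*$ which fixes the $T^\lambda$ and commutes with $Q$. Let $\cO'\subset\cO$ consist of the series not involving $\xi_0$. Then $F$ is unital if and only if
\begin{equation}\label{eq:unital}
F^*(\cO')\subset\cO',\qquad F^*\xi_0\in\xi_0+\cO'.
\end{equation}
A change of variables satisfying \eqref{eq:unital} carries unital structures to unital structures.

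\subsection{Strictifying an involution}
The proof combines the Jordan decomposition with Cartan's averaging argument.

\begin{lemma}\label{lem:strict}
Let $F$ be an endomorphism of $H\otimes\Lambda_0$ such that $\sigma=\bar F^1$ satisfies $\sigma^2=1$. Then the algebra is isomorphic to one whose operations commute with $\sigma$, by a homomorphism $\Phi$ with $\bar\Phi^1=\mathrm{id}$.
\end{lemma}

\begin{proof}
Choose the basis so that $\sigma e_i=\varepsilon_ie_i$ with $\varepsilon_i=\pm1$. Note that $\varepsilon_0=1$. We have $F^*\xi_i=\varepsilon_i\xi_i$ up to terms of higher weight, so $(F^*)^2-1$ strictly raises weight. The series $N=\log((F^*)^2)$ therefore converges to a derivation of $\cO$. Being a series in $F^*$, it commutes with $F^*$ and $Q$.

Put $U=F^*\exp(-N/2)$. This is an algebra automorphism which commutes with $Q$ and satisfies $U^2=1$. It agrees with $F^*$ to leading order. It also satisfies \eqref{eq:unital}, because $(F^*)^2-1$, and hence $N$, maps $\RR\xi_0+\cO'$ into $\cO'$.

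Define $\xi_i'=\frac12(\xi_i+\varepsilon_iU\xi_i)$. Then $\xi'_i=\xi_i$ up to terms of higher weight, so this is an invertible change of variables. It satisfies \eqref{eq:unital}, and $U\xi_i'=\varepsilon_i\xi_i'$. In the new variables $U$ is the linear map dual to $\sigma$, and it still commutes with $Q$.
\end{proof}

\subsection{Cyclic elements}
The first step of the next proof is \cite[Proposition 6.6]{Fuk25}; see \cite{LLL} for related uses of the trimodule. We apply it with universal coefficients to obtain a homomorphism.

\begin{lemma}\label{lem:cyclic}
Let $\mathcal A=H\otimes\Lambda_0$ be as above, and let $\mathcal B$ be any filtered $A_\infty$ algebra. Let $M$ be an $(\mathcal A,\mathcal B)$-bimodule with operations $n^{k|l}$. Suppose that $\one\in M$ is even, that $\bar n^{0|0}(\one)=0$, and that $\bar n^{0|1}(\one;\cdot)$ is an isomorphism. Then there is a homomorphism $r:\mathcal A\to\mathcal B$ with the following property. For every odd $a\in\mathcal A$ of positive valuation, the operations deformed by $a$ and $b=r_*a$ satisfy
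\begin{equation}\label{eq:defining}
n^{0|0}_{a,b}(\one)=0,\qquad n^{1|0}_{a,b}(\alpha;\one)=\pm\, n^{0|1}_{a,b}\big(\one;r^1_a(\alpha)\big)\quad\text{for all }\alpha\in\mathcal A .
\end{equation}
\end{lemma}

\begin{proof}
Given $a$, consider the equation
\begin{equation}\label{eq:solve}
\sum_{k,l\ge0}n^{k|l}(a,\dots,a;\one;b,\dots,b)=0
\end{equation}
for an odd element $b$ of positive valuation. The term with $(k,l)=(0,1)$ is an isomorphism applied to $b$. The terms with $l=0$ have positive valuation and do not involve $b$. Every other term contains a further factor of positive valuation. Successive approximation therefore gives a unique solution.

For this solution, the deformed bimodule relation applied to $\one$ reads
\[
n^{1|0}_{a,b}(m^0_a;\one)\pm n^{0|1}_{a,b}(\one;m^0_b)=0 .
\]
The map $n^{0|1}_{a,b}(\one;\cdot)$ is an isomorphism. Hence $m^0_a=0$ implies $m^0_b=0$.

Now tensor $\mathcal A$, $\mathcal B$ and $M$ with the differential graded algebra $(\cO,Q)$, and use weight in place of valuation. The argument above is unchanged. An odd element of $\cO\hot\mathcal B$ with positive weight and zero curvature is the same thing as a not necessarily unital homomorphism $\mathcal A\to\mathcal B$: its coefficients are the components of the homomorphism. The tautological element $\mathbf a=\sum_i\xi_i\otimes e_i$ corresponds to the identity of $\mathcal A$, so it has zero curvature. Solving \eqref{eq:solve} for $\mathbf a$ gives an element $\mathbf b$ with zero curvature, that is, a homomorphism $r$.

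By unitality of $M$, the summand $\xi_0\otimes e_0$ enters \eqref{eq:solve} only through $n^{1|0}$. Its contribution is cancelled by adding $\xi_0\otimes1$ to $\mathbf b$. By uniqueness, $\mathbf b\in\xi_0\otimes1+\cO'\hot\mathcal B$, which says that $r$ is unital.

The equation \eqref{eq:solve} for $\mathbf a$ does not involve $Q$, because $Q(1)=0$. We may therefore specialize $\mathbf a$ to $a$, which gives the first identity in \eqref{eq:defining}. For the second, specialize $\mathbf a$ to $a+\epsilon\alpha$, where $\epsilon$ is a square-zero parameter of parity opposite to $\alpha$, and take the coefficient of $\epsilon$.
\end{proof}

\end{document}
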